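\documentclass[11pt,aps,prd,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\def\R{\mathcal{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eqs}[1]{Eqs.~(\ref{#1})}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\Nt}{\tilde N}
\newcommand{\st}{\tilde s}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact bounds on inflation à la Generalized Chaplygin Gas in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized Chaplygin Gas (GCG), $P=-A\rho^{-\alpha}$, and its elliptic extension, the Generalized Chaplygin-Jacobi Gas (GCJG), have been reported to fail as models of inflation in General Relativity. That conclusion rests on slow-roll formulas, on a prior for the number of $e$-folds, and on an incorrect claim that the Universe contracts when $\alpha>-1$. We prove bounds on the exact linear spectra which need none of these and which hold for every value of the elliptic modulus. For $\alpha<-1$ we obtain a closed-form upper bound on the spectral index $n_s$ and show that it is asymptotically optimal. It gives $n_s<0.932$ if $P\le\rho/3$ after inflation, and $n_s<0.943$ even with a stiff era, regardless of the tensor-to-scalar ratio $r$. For $-1<\alpha\le1$ the Universe does inflate. We show that modes which start in vacuum deep inside the horizon then have $n_s\ge0.994$ whenever $r<0.036$. The measured value, $n_s\approx0.97$, lies in the gap between the two branches. Finally, the restriction $\alpha\le1$ is essential, since $\alpha=1.01$ gives $n_s$ within $0.003$ of $0.97$ and an arbitrarily small $r$. The main tool is an exact sum rule for $n_s$, valid for general single-field backgrounds.
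\end{abstract}

\maketitle

\section{Introduction}

Inflation is tested mainly through the spectral index $n_s$ of the curvature perturbation and the tensor-to-scalar ratio $r$. Planck 2018 gives $n_s=0.9649\pm0.0042$~\cite{Planck}. A recent combination of Planck, ACT and SPT-3G gives $n_s=0.9701\pm0.0034$, or $0.9742\pm0.0030$ when DESI is added~\cite{SPT}. BICEP/Keck gives $r<0.036$ at 95\% confidence~\cite{BK}.

The Generalized Chaplygin Gas (GCG)~\cite{Kamenshchik,Bento} and the Generalized Chaplygin-Jacobi Gas (GCJG)~\cite{Villanueva} are both contained in the equation of state
\be\label{eos}
P=-\frac{A\kappa}{\rho^{\alpha}}-2(1-\kappa)\rho+\frac{1-\kappa}{A}\rho^{2+\alpha},\qquad A>0,\quad 0\le\kappa\le1 .
\ee
The GCG is the case $\kappa=1$. When the fluid is realized by a canonical scalar field, \eq{eos} defines a model of inflation in General Relativity (GR).

The range $0<\alpha<1$ was proposed for inflation in Refs.~\cite{delCampo,Villanueva}. For the GCG with $\alpha<-1$, Ref.~\cite{Dinda} found that the data require about $217$ $e$-folds after horizon exit. Ref.~\cite{Barrow} found a largest index $n_s\simeq0.887$ for $60$ $e$-folds. Both results use slow-roll formulas. Later, Gallego Cadavid and Villanueva~\cite{GCV} concluded that both models are ruled out for all $\alpha\le1$, which is the most general statement known to us.

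Their argument leaves three points open. First, it compares the spectra with data only for $-1.04<\alpha<-1$, in the slow-roll approximation, and it treats the GCJG spectra by analogy. Second, it assumes $50<N_*<60$ for the number of $e$-folds after horizon exit, although in these models the Hubble rate can fall by many orders of magnitude during inflation. Third, it discards $\alpha>-1$ as a contracting Universe. That branch in fact expands, so it has to be tested through its perturbations, which are mostly far from slow roll.

In this paper we settle these points with bounds on the exact solution of the mode equation. For $\alpha<-1$ the spectrum is always too red, \eq{main2}. For $-1<\alpha\le1$ it is not red enough unless $r$ is too large, \eqs{main1a}--\eqn{main1c}. Just above $\alpha=1$ neither obstruction applies.

Our method has several predecessors. The evolution of the squared modulus of the mode function, and its linear response, were developed for inflation in Refs.~\cite{Romania,Brooker}. The third-order equation for this quantity is due to Appell~\cite{Appell}, and its use to prove monotonicity goes back to Hartman~\cite{Hartman}. Integral formulas for $n_s$ are known in the generalized slow-roll expansion~\cite{Stewart}, and the uniform approximation comes with error bounds~\cite{Habib}. To our knowledge the sum rule \eqn{sumrule}, the inequality \eqn{master} and the resulting bounds on the GCG and GCJG are new.

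The paper is arranged as follows. Section~\ref{sfi} fixes the notation and bounds the number of $e$-folds. In Section~\ref{apf} we derive the sum rule for a general background, and in Section~\ref{bg} we describe the Chaplygin backgrounds. Sections~\ref{blue} and \ref{red} treat $\alpha>-1$ and $\alpha<-1$, respectively. We conclude in Section~\ref{conc}. We work in linear perturbation theory and in natural units.

\section{Single-field inflation}\label{sfi}

We consider a canonical scalar field in a flat FLRW Universe, with $H^2=8\pi\rho/(3\mpl^2)$. Primes denote derivatives with respect to conformal time $\tau$, and a subscript $N$ denotes a derivative with respect to $N=\ln a$. We write
\be
\eps\equiv-\frac{H_N}{H}=\frac32\Bigl(1+\frac P\rho\Bigr),\qquad s\equiv1-\eps,\qquad \eta\equiv\frac{\eps_N}{\eps}.
\ee
Inflation lasts while $s>0$. Neither $\eps$ nor $\eta$ is assumed to be small.

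\subsection{Number of $e$-folds}\label{efolds}

Let $e$ label the end of inflation and $*$ the time at which $aH=k$. The quantity constrained by the later history is not $N_*=\ln(a_e/a_*)$ but~\cite{LPB,LL}
\be
\Nt\equiv\ln\frac{a_eH_e}{k}=N_*-\ln\frac{H_*}{H_e}.
\ee
If $P\le\rho/3$ after inflation, $\rho a^4$ cannot decrease, so $a_eH_e\le a_0(H_eH_0)^{1/2}\Omega_r^{1/4}$. Take $k=0.05\,{\rm Mpc}^{-1}\approx220\,a_0H_0$ and $\Omega_r\approx9\times10^{-5}$, and assume only $H_e\le\mpl$. Then $\Nt<63$. An era with $P\le\rho$ that ends by nucleosynthesis, at $H\ge10^{-25}\,$GeV, adds at most $\frac16\ln(\mpl/H)<17$. On the other side, $a_eH_e$ exceeds the value of $aH$ at a temperature of $1\,$MeV, about $10^4\,{\rm Mpc}^{-1}$. Hence
\be\label{Nrange}
12\le\Nt\le63\quad(P\le\rho/3),\qquad\qquad 12\le\Nt\le80\quad(P\le\rho).
\ee

\subsection{Scalar and tensor perturbations}

Both types of perturbation obey the Mukhanov-Sasaki equation~\cite{MFB}
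\be\label{ms}
u''+(k^2-U)u=0,\qquad U=\frac{z''}{z}.
\ee
For scalars $z\propto a\sqrt\eps$ and $\R=u/z$, while for tensors $z\propto a$. The vacuum mode tends to $e^{-ik\tau}/\sqrt{2k}$ as $\tau\to-\infty$. In terms of $Y\equiv2k|u|^2$, the observables at a final time $\tau_f$ are
\be\label{obs}
n_s=3+\frac{\partial\ln Y_{\rm S}}{\partial\ln k},\qquad r=16\eps\,\frac{Y_{\rm T}}{Y_{\rm S}},
\ee
where S and T label scalars and tensors. We also define
\be
p\equiv\frac{z'}{z},\qquad\theta\equiv\frac pk,\qquad j\equiv\frac{p'}{p^2},\qquad q\equiv\frac{3-n_s}{2},
\ee
so that $U=p^2(1+j)$. If $z\propto(-\tau)^{-q_0}$ with $q_0>0$, then $j=1/q_0$ and the late-time spectrum has $q=q_0$. The next section extends the relation $qj=1$ to backgrounds in which $j$ varies.

\section{The amplitude-phase formalism of single-field inflation}\label{apf}

In all the cases below, $U$ and its derivatives behave like those of an inverse square as $\tau\to-\infty$. The WKB expansion $Y=1+U/(2k^2)+\dots$ is then valid at early times and may be differentiated in $\tau$ and $k$.

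Up to a constant phase, the mode is $u=\sqrt{Y/2k}\,e^{i\sigma}$, where
\be
\sigma(\tau)\equiv k\int_\tau^{\tau_f}\frac{d\tilde\tau}{Y}.
\ee
Equation \eqn{ms} implies
\be\label{ermakov}
(\sqrt Y)''+(k^2-U)\sqrt Y=k^2Y^{-3/2},\qquad\qquad Y'''+4(k^2-U)Y'=2U'Y .
\ee
We vary $U$ and $k$ in the first equation and use $\sigma$ as the time variable. This gives
\be
\Bigl(\frac{d^2}{d\sigma^2}+4\Bigr)\delta\ln Y=\frac{2Y^2}{k^2}\,\delta U-4(Y^2-1)\,\delta\ln k .
\ee
The solution which vanishes at early times yields two exact formulas,
\be\label{response}
\delta\ln Y(\tau_f)\Big|_k=\frac1{k^2}\int_0^\infty\delta U\,Y^2\sin2\sigma\,d\sigma,\qquad\qquad q=\int_0^\infty(Y^2-1)\sin2\sigma\,d\sigma .
\ee
To estimate such integrals, note that if $f(\sigma)$ decreases to zero, an integration by parts gives
\be\label{osc}
\int_0^\sigma f\sin2\tilde\sigma\,d\tilde\sigma\ge f(\sigma)\sin^2\sigma,\qquad\qquad\Bigl|\int_\sigma^\infty f\sin2\tilde\sigma\,d\tilde\sigma\Bigr|\le f(\sigma).
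\ee

\subsection{Growth of the amplitude}

We first show that, for as long as $U'$ has been positive and nondecreasing,
\be\label{growth}
Y'>0,\qquad\qquad (k^2-U)\,Y\le k^2 .
\ee
Consider $G\equiv\frac12Y''^2+2(k^2-U)Y'^2-2U'YY'$. The second of \eqs{ermakov} gives
\be
G'=-4U'Y'^2-2U''YY' .
\ee
An upward jump of $U'$ is allowed, and it only lowers $G$ when $Y'>0$. At early times $G\to0$ and $Y'\simeq U'/(2k^2)>0$. Thus $G<0$ while $Y'>0$. At a first zero of $Y'$ we would have $G=\frac12Y''^2\ge0$, so no such zero exists. Moreover, $G<0$ implies $(k^2-U)Y'<U'Y$. Hence $(k^2-U)Y$ decreases from its initial value $k^2$, which proves \eq{growth}.

For the rest of this section we assume the following conditions.
\begin{enumerate}
\item[(i)] $p$ falls off as $1/|\tau|$ at early times. The ratio $\theta$ increases through $1/4$ at a time $\tau_1$, reaches $4/3$ at a time $\tau_2$, and satisfies $\theta\ge4/3$ on $[\tau_2,\tau_f]$.
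\item[(ii)] $U'$ is positive and nondecreasing up to $\tau_2$.
\item[(iii)] $j\le4/3$ up to $\tau_1$.
\end{enumerate}
The decay rate of $|u/z|$ is $h\equiv p-Y'/(2Y)$. By \eq{ermakov} it satisfies
\be\label{riccati}
h'=h^2-2ph+k^2(1-Y^{-2}).
\ee
Up to $\tau_2$ we have $h<p$ by \eq{growth}, so $h<k$ when $\theta=1$. Once $p\ge k$, the right side of \eq{riccati} is negative at $h=k$, so $h$ stays below $k$. Therefore $Y$ increases all the way to $\tau_f$. Since $Y>1$, the right side is positive at $h=0$, and $h\simeq p>0$ at early times. We conclude that
\be\label{hbound}
0\le h\le\min(p,k),\qquad Y'\ge0\qquad\mbox{for all }\tau\le\tau_f .
\ee

\subsection{A sum rule for the spectral index}

Let us introduce
\be
C\equiv\int_0^\sigma(Y^2-1)\sin2\tilde\sigma\,d\tilde\sigma+\frac{hY}{2k}\sin2\sigma,\qquad\qquad\Omega\equiv\cos2\sigma+\frac{hY}{k}\sin2\sigma .
\ee
We have $C(\tau_f)=0$, and $C(-\infty)=q$ by \eq{response}. Using $Y'=2(p-h)Y$, $\sigma'=-k/Y$ and \eq{riccati}, we find
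\begin{align}
-C'&=\frac{Y}{2k}\bigl(h^2+k^2-k^2Y^{-2}\bigr)\sin2\sigma+h\cos2\sigma,\\
\Omega'&=\frac Yk\bigl(k^2+k^2Y^{-2}-h^2\bigr)\sin2\sigma-2h\cos2\sigma,\qquad\qquad -C''=p\,\Omega' .
\end{align}
It follows that $(-C'/p-\Omega)'=jC'$. The expression in brackets equals $h_f/p_f-1$ at $\tau_f$. It vanishes at early times, where $h/p\to1$ and $\theta\to0$. Integrating $jC'$ by parts gives the sum rule
\be\label{sumrule}
q\,j_1=1-\frac{h_f}{p_f}-\int_{-\infty}^{\tau_1}(C-q)\,dj-\int_{\tau_1}^{\tau_f}C\,dj ,
\ee
where a subscript $1$, $2$ or $f$ indicates the time of evaluation.

We now need four bounds on $C$. First, for $\tau\le\tau_1$, \eq{growth} and (iii) give $Y\le(1-7\theta^2/3)^{-1}$. Then \eqs{osc} and \eqn{hbound} imply
\be
|C-q|\le Y^2-1+\tfrac12\theta Y\le2.1\,\theta .
\ee
Second, set $m=\min(\theta,1)$ and use $2Y|\sin\sigma\cos\sigma|\le Y^2\sin^2\sigma+\cos^2\sigma$. At all times,
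\be
C\ge(Y^2-1)\sin^2\sigma-mY|\sin\sigma\cos\sigma|\ge-\tfrac12m\ge-\tfrac12\theta .
\ee
Third, after $\tau_2$ we have $Y'/Y\ge2(p-k)\ge2k/3$. Hence $\sigma\le3/2<\pi/2$, and $C\ge0$. Fourth, let $\Lambda\equiv k(\tau_f-\tau)$. Since $Y$ increases, $Y\sigma\le\Lambda$, and $\sin2\sigma\le2\sigma$ gives $C\le\Lambda^2+\Lambda$.

Inserting these bounds in \eq{sumrule}, we obtain
\be\label{master}
-E-I_+-\frac{k}{p_f}\;\le\;q\,j_1-1\;\le\;E+I_- ,
\ee
where
\be\label{Edef}
E\equiv2.1\int_{-\infty}^{\tau_1}\theta\,|dj|+\frac12\int_{\tau_1}^{\tau_2}\theta\,|dj|,\qquad\qquad I_\pm\equiv\int_{\tau_1}^{\tau_f}(\Lambda+\Lambda^2)\,(dj)_\pm .
\ee
Here $(dj)_+$ and $(dj)_-$ are the increasing and decreasing parts of $|dj|$. If $j$ is monotonic, one of $I_\pm$ vanishes. On that side, the error in $q\simeq1/j_1$ is controlled by the variation of $j$ before $\tau_2$ alone, apart from the term $k/p_f$.

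\section{Inflation à la Generalized Chaplygin-Jacobi Gas}\label{bg}

In this section we collect the properties of the background. We define
\be
b\equiv-3(1+\alpha),\qquad c\equiv2\kappa-1,\qquad X\equiv\frac{\rho^{1+\alpha}}{A},\qquad x\equiv\frac23\eps .
\ee
As in Refs.~\cite{Dinda,GCV}, we take the branch $X>1$, on which $\rho+P>0$. Equation \eqn{eos} reads $x=(1-\kappa)X+c-\kappa/X$, and the continuity equation is $X_N=bXx$. Therefore
\be\label{flow}
\eta=b\Delta,\qquad\qquad\Delta\equiv(1-\kappa)X+\frac\kappa X=\sqrt{1-2cx+x^2}.
\ee
Since $|c|\le1$, during inflation we have
\be\label{Dbounds}
|x-c|\le\Delta,\qquad s\le1-x\le\Delta\le1+x,\qquad \Delta\ge\tfrac13 .
\ee
In particular, the logarithmic rate of change of $x/(1-x)$ has the sign of $b$ and magnitude at least $|b|$.

The continuity equation is solved by $y\equiv(X-1)/[(1-\kappa)X+\kappa]\propto a^b$. In terms of $y$,
\be\label{ybound}
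\frac1x=\frac1y+c-\kappa(1-\kappa)y,\qquad\mbox{so that}\qquad\frac\eps s\ge\frac32\,\frac{x}{1-x}\ge\frac32\,y .
\ee
We also have $(aH)^b\propto yX^{-3/2}$. For $b>0$ this quantity is largest at the end of inflation, where it equals
\be\label{lambda}
\lambda(\kappa)\equiv\max_{X>1}\frac{X-1}{X^{3/2}\,[(1-\kappa)X+\kappa]} .
\ee
The function $\lambda$ increases from $\lambda(0)=\frac25(\frac35)^{3/2}\approx0.186$ to $\lambda(1)=2/(3\sqrt3)\approx0.385$.

For $\alpha<-1$, $\eps$ grows from zero and inflation ends by itself. For $\alpha>-1$, $\eps$ decreases to zero and the Universe expands towards de Sitter space, as is familiar from the late-time GCG~\cite{Kamenshchik,Bento,Dinda}. Ref.~\cite{GCV} inferred a contraction in this case because $a$ is a decreasing function of the field $\phi$. However, $H>0$, and $\dot\phi=-(\mpl^2/4\pi)\,dH/d\phi$ is negative on that branch. The field decreases with time and $a$ grows.

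For scalar modes, $p=aH\Gamma$ with $\Gamma\equiv1+\eta/2$. We define
\be
\st\equiv\frac{d\ln\theta}{dN}=s+\frac{\Gamma_N}{\Gamma},\qquad\mbox{so that}\qquad j=\frac{\st}{\Gamma}.
\ee
Differentiating \eq{flow} gives $\eps_{NN}=\eps b^2[\Delta^2+x(x-c)]$ and
\be\label{Gder}
\Gamma_N=\frac{b^2}{2}x(x-c),\quad\Gamma_{NN}=\frac{b^3}{2}x\Delta(2x-c),\quad\Gamma_{NNN}=\frac{b^4}{2}x\bigl[\Delta^2(4x-c)+x(x-c)(2x-c)\bigr].
\ee
For $x\le2/3$ these satisfy
\be\label{generic}
|\eps_{NN}|\le4\eps b^2,\qquad|\Gamma_N|\le\eps b^2,\qquad|\Gamma_{NN}|\le2\eps|b|^3,\qquad|\Gamma_{NNN}|\le5\eps b^4 .
\ee
Since $U=p^2+p'$, condition (ii) holds whenever $p$ and its first three derivatives are positive. They are
\begin{align}
p'&=(aH)^2\bigl[s\Gamma+\Gamma_N\bigr],\qquad\qquad p''=(aH)^3\bigl[(2s^2-\eps_N)\Gamma+3s\Gamma_N+\Gamma_{NN}\bigr],\nonumber\\
p'''&=(aH)^4\bigl[(6s^3-7s\eps_N-\eps_{NN})\Gamma+(11s^2-4\eps_N)\Gamma_N+6s\Gamma_{NN}+\Gamma_{NNN}\bigr].\label{pder}
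\end{align}
Finally, the variation of $j$ is
\be\label{jN}
j_N=\frac{2\eps\eta}{3\Gamma^2}B,\qquad B\equiv-\frac32\Gamma-\frac{sb}{2}\,\frac{x-c}{\Delta}+\frac{b^2}{2}(2x-c)-\frac{b^3x(x-c)^2}{2\Gamma\Delta}.
\ee
For tensor modes one sets $\Gamma=1$ in \eq{pder}, and $j=s$.

\section{No viable inflation à la Generalized Chaplygin-Jacobi Gas ($-1<\alpha\le1$)}\label{blue}

In this section $\beta\equiv-b>0$. Inflation now has a beginning and no end, so we must specify the initial state and the exit. We put the mode in vacuum at a time $\tau_i$ at which
\be\label{init}
\eps_i\le\tfrac14,\qquad\qquad k\ge10^5\,a_iH_i .
\ee
For the pivot scale, the second condition asks for about six $e$-folds more than the horizon problem does. The vacuum is defined by the usual matching to a Hankel function, that is, by continuing $U$ to $\tau<\tau_i$ as an inverse square. The continuation is given in each subsection. Inflation is assumed to be ended by some other mechanism, which acts when the modes are far outside the horizon and leaves $\R$ and the tensor modes unchanged. We therefore evaluate the spectra in the late-time limit.

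Under these assumptions we prove that, for every $0\le\kappa\le1$,
\begin{align}
&n_s\ge1-\frac r6\quad\mbox{whenever }r\le0.064, &&\mbox{for }-1<\alpha\le-\tfrac56,\label{main1a}\\
&\bigl|n_s-(4-3|\alpha|)\bigr|\le0.3, &&\mbox{for }-\tfrac56<\alpha\le\tfrac23,\label{main1b}\\
&\bigl|n_s-(4-3\alpha)\bigr|\le0.003, &&\mbox{for }\tfrac23\le\alpha\le1.03 .\label{main1c}
\end{align}
In the second range $n_s\ge1.2$. Thus $r<0.036$ implies $n_s\ge0.994$ for all $-1<\alpha\le1$.

The borderline case $\alpha=-1$ has constant $\eps$, with $r=16\eps$ and $n_s=1-2\eps/s$. It also obeys \eq{main1a}.

For $\tau\ge\tau_i$ we have $x\le1/6$, $s\ge3/4$ and $\Delta\le7/6$. The remark after \eq{Dbounds} gives
\be\label{decay}
\eps\le0.3\,(a_i/a)^\beta .
\ee

\subsection{The range $-1<\alpha\le-5/6$}

Here $\beta\le1/2$. For both scalars and tensors we continue $z$ to the past as the power law with the same $z$, $z'$ and $z''$ at $\tau_i$. Thus $j$ is constant before $\tau_i$.

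We begin by checking (i)--(iii). Let $d\equiv1-\Gamma=\beta\Delta/2\le7/24$. Equation \eqn{Gder} gives $|\Gamma_N|\le\beta xd\le d/12$ and $|\Gamma_{NN}|\le d/18$, so $\st\ge0.715$. Using \eq{generic} and $-0.15\le\eps_N\le0$, the three brackets in \eq{pder} are at least
\be
s\Gamma-\frac1{16},\qquad 2s^2\Gamma-\frac{3s+1}{16},\qquad\Bigl(6s^3-\frac14\Bigr)\Gamma-\frac{11s^2+6s+0.6}{16}-\frac5{64}.
\ee
All are positive for $s\ge3/4$ and $\Gamma\ge17/24$, and the tensor case is included. In \eq{jN} we have $|B+\frac32\Gamma|\le0.44$. Hence $j$ increases towards $1/(1-\beta/2)\le4/3$, and
\be\label{rates}
0\le\frac{dj}{d\ln\theta}\le3.26\,\beta\eps,\qquad\qquad\Bigl|\frac{d\ln\eps}{d\ln\theta}\Bigr|\le1.632\,\beta\le0.816 .
\ee
The tensor value $j=s$ also increases. At $\tau_i$, $U'$ jumps by $p^2j'\ge0$. So (i)--(iii) hold for both types of mode, and $U'$ is nondecreasing at all times.

Next we show that $Y_{\rm T}\ge Y_{\rm S}$. After $\tau_i$ we have $U_{\rm T}-U_{\rm S}=(aH)^2f$, where
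\be
f=d(2+s-d)-\Gamma_N\ge2.37\,d,\qquad f_N\ge-3|\Gamma_N|-|\Gamma_{NN}|\ge-0.31\,d .
\ee
Thus $(U_{\rm T}-U_{\rm S})'=(aH)^3(2sf+f_N)>0$.

Before $\tau_i$ both potentials are inverse squares, so $U'_{\rm T}/U'_{\rm S}$ is monotonic and it is enough to check the two ends. As $\tau\to-\infty$ the ratio exceeds one because $j_{\rm S}>j_{\rm T}$, which is the inequality $sd>-\Gamma_N/\Gamma$. Just before $\tau_i$ we have $U'=2Upj$, and the ratio exceeds one because $sf>2|\Gamma_N|/\Gamma$. Hence $U_{\rm T}-U_{\rm S}$ is positive and increasing at all times.

Now interpolate linearly from $U_{\rm S}$ to $U_{\rm T}$. Each intermediate potential has an increasing $Y$, by \eq{growth}. So $\delta U\,Y^2$ decreases with $\sigma$, and \eqs{response} and \eqn{osc} give $\delta\ln Y\ge0$. This proves $Y_{\rm T}\ge Y_{\rm S}$ at all times.

We can now bound $r$ from below. Write $h_{\rm T}=gk^2/(aH)$. Equation \eqn{riccati} gives
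\be
g_N\le\Bigl(\frac{k}{aH}\Bigr)^2g^2-(2-s)g+1 .
\ee
At $aH=2k$ we have $g\le2$ by \eq{hbound}. Afterwards the right side is negative at $g=2$, so $g\le2$ persists. Let $\tau_3$ be the time at which $aH=4k$. Then $2\int_{\tau_3}h_{\rm T}\,d\tau\le4\int_{\tau_3}(k/aH)^2dN\le1/6$. Since $(\ln r)'=2h_{\rm S}-2h_{\rm T}$ and $h_{\rm S}\ge0$, we obtain $r\ge16\,e^{-1/6}\eps_3\ge13.5\,\eps_3$.

At $\tau_3$ we have $\theta\le4$, so \eq{rates} gives the first of the bounds
\be\label{eps1}
\eps_1\le\frac{r}{13.5}\,e^{4.53\beta},\qquad\qquad\eps_1\le0.3\,e^{-10.1\beta}.
\ee
The second follows from \eqs{init} and \eqn{decay}, because $aH\ge k/4$ at $\tau_1$. Suppose that $r\le0.064$. Using the first bound for $\beta\le0.28$ and the second for $\beta\ge0.28$, we find $\eps_1\le0.018$.

Finally we apply \eq{master}, in which $I_-=0$. Between $\tau_i$ and $\tau_1$ we have $\eps\le\eps_1(4\theta)^{-0.816}$, and after $\tau_1$ we have $\eps\le\eps_1$. Therefore
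\be
E\le3.26\,\beta\eps_1\Bigl(\frac{0.525}{0.184}+0.542\Bigr)\le0.2\,\beta .
\ee
Also $\Gamma_1\le1-0.494\beta$ and $\st_1\ge1-\eps_1-0.005\beta$. From $q\le(1+E)\Gamma_1/\st_1$ and \eq{eps1} we get
\be
n_s-1\ge0.57\,\beta-2.05\,\eps_1\ge0.57\,\beta-0.152\,r\,e^{4.53\beta}.
\ee
The last expression is concave in $\beta$ and is at least $-r/6$ at both $\beta=0$ and $\beta=1/2$. This proves \eq{main1a}.

\subsection{The range $-5/6<\alpha\le1.03$}

Here $1/2<\beta<6.1$. The function $p$ may change sign, so we compare instead with the late-time Hankel solution. Let
\be
D\equiv\int_N^\infty\frac{dN}{aH},\qquad v\equiv kD,\qquad W\equiv D^2U .
\ee
We continue $W$ as a constant before $\tau_i$.

After $\tau_i$ we have $W=\vartheta^2F$, where $\vartheta\equiv aHD$ and
\be
F=2-\frac32x-\frac32\beta\Delta\Bigl(1-\frac x2\Bigr)+\frac{\beta^2}{4}\bigl(1-4cx+3x^2\bigr).
\ee
Since $s$ increases, $1\le\vartheta\le1/s$, and so $|\vartheta_N|=1-s\vartheta\le\eps$. At late times $W$ tends to
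\be
W_\infty=\nu^2-\tfrac14,\qquad\qquad\nu=\tfrac32|\alpha| .
\ee
For $x\le1/6$, \eq{Dbounds} gives $|dF/dx|\le f_\beta\equiv\frac32+\frac94\beta+\frac54\beta^2$. Hence
\be
|W-W_\infty|\le\Bigl(\frac{28}{9}|W_\infty|+\frac{32}{27}f_\beta\Bigr)\eps,\qquad\Bigl|\frac{dW}{d\ln v}\Bigr|\le\Bigl[\frac{32}{9}\Bigl(|W_\infty|+\frac{f_\beta}{6}\Bigr)+\frac{448}{243}\beta f_\beta\Bigr]\eps .
\ee
Both are at most $K\eps$, with $K=17$ for $\beta\le1$ and $K=740$ for $\beta\le6.1$. Moreover $v_i\ge10^5$, and \eq{decay} with $\vartheta\ge1$ gives $\eps\le0.3(v/v_i)^\beta$.

Let $Y_0$ and $\sigma_0$ belong to the Hankel solution, for which $W=W_\infty$. If $\nu>1/2$, \eq{growth} gives $Y_0\sigma_0\le v$, and also $Y_0\le2.2$ for $v\ge2$. If $\nu\le1/2$, then $Y_0=\frac{\pi v}{2}|H^{(1)}_\nu(v)|^2\le1$ (Ref.~\cite{Watson}, \S13.74). Consequently, any solution with $|\ln(Y/Y_0)|\le\mu$ up to $\tau_f$ satisfies
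\be\label{kernel}
\frac{|Y\sin2\sigma|}{v}\le e^{2\mu}w(v),\qquad\qquad w(v)\equiv\begin{cases}\min(2,4/v),&\nu>1/2,\\ 1/v,&\nu\le1/2.\end{cases}
\ee

Now interpolate along $W_\infty+t(W-W_\infty)$, with $0\le t\le1$, and let $\mu(t)$ be the supremum of $|\ln(Y/Y_0)|$. The first of \eqs{response} reads $\delta\ln Y=\int\delta W\,(Y\sin2\sigma/v)\,dv/v$. It gives $d\mu/dt\le\mu_0e^{2\mu}$, where
\be
\mu_0\equiv0.3K\Bigl(I+\frac4{v_i}\Bigr),\qquad\qquad I\equiv\int_0^{v_i}w(v)\Bigl(\frac v{v_i}\Bigr)^\beta\frac{dv}{v}.
\ee
Since $\mu(0)=0$, it follows that $e^{2\mu}\le1/(1-2\mu_0)$ whenever $\mu_0<1/2$.

To extract the index we use a dilatation, an idea which also appears in Ref.~\cite{dilatation}. For any $l>0$, the function $Y(k,lD)$ is the amplitude for wave number $lk$ and potential $l^2U(lD)$. Differentiating at $l=1$ and using \eq{response}, we obtain
\be
n_s=3+\frac{\partial\ln Y}{\partial\ln D}\Big|_{\tau_f}+\int_{\tau_i}^{\tau_f}\frac{Y\sin2\sigma}{v}\,W'\,d\tau .
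\ee
Because $W-W_\infty=O(D^\beta)$, the solutions of \eq{ms} behave as $D^{1/2\pm\nu}$ when $D\to0$, with a logarithm if $\nu=0$. The mode $u$ contains the dominant one, since $u$ and $u^*$ are independent. The second term therefore tends to $1-2\nu$, and \eq{kernel} gives
\be\label{crude}
\bigl|n_s-(4-3|\alpha|)\bigr|\le\frac{0.3KI}{1-2\mu_0}.
\ee

It remains to evaluate $I$. For $\nu>1/2$ it decreases with $\beta$, so we may use the lower end of each interval below. The case $\nu\le1/2$ occurs only for $2\le\beta\le4$, and there $I\le1/v_i$. We find
\be
\begin{array}{c|c|c|c}
\mbox{range of }\beta&K&\mbox{bound on }I&\mbox{bound in \eq{crude}}\\ \hline
{[1/2,\,1]}&17&8(2/v_i)^{1/2}\le0.036&0.3\\
{[1,\,5]}&740&(4/v_i)[1+\ln(v_i/2)]\le4.8\times10^{-4}&0.14\\
{[5,\,6.1]}&740&1/v_i+0.4(2/v_i)^5\le1.1\times10^{-5}&0.003
\end{array}
\ee
This proves \eqs{main1b} and \eqn{main1c}.

\subsection{The threshold $\alpha=1$}

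For $\alpha=1.01$, \eq{main1c} gives $0.967\le n_s\le0.973$ for every $\kappa$. Outside the horizon $|\R|$ grows as $a^{3\alpha}$. The tensor amplitude stays bounded, because $|u/a|^2+|(u/a)'|^2/k^2$ decreases when $a$ increases. Thus $r$ becomes arbitrarily small as the exit is delayed, and no exclusion based on $n_s$ and $r$ can extend to this value of $\alpha$.

This window is an instance of the duality of Ref.~\cite{Wands}, and the limiting index $4-2\nu$ is the one known from ultra-slow-roll and constant-roll inflation~\cite{MMS,MSY}. As in those models, the background is not an attractor. We do not claim that it gives a complete model, since we have studied neither its exit nor its non-Gaussianity.

\section{No viable inflation à la Generalized Chaplygin-Jacobi Gas ($\alpha<-1$)}\label{red}

In this section $b>0$. The modes start in the Bunch-Davies vacuum at $\tau\to-\infty$, and $\tau_f$ is the end of inflation. We prove that for every $\alpha<-1$, every $0\le\kappa\le1$ and every mode with $\Nt\ge12$,
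\be\label{main2}
n_s\le1-\gamma(M)+3e^{-\Nt},\qquad\qquad\gamma(M)\equiv\frac{1+\ln[3\lambda(\kappa)M]}{M},
\ee
where $M$ is any number with $M\ge\max(50,\Nt+5)$. Then we show that the bound is asymptotically optimal and compare it with the data. We will use that
\be\label{gammamin}
\gamma(M)=\min_b\bigl(b+3\lambda e^{-bM}\bigr)\le0.102 .
\ee

\subsection{Upper bound on the spectral index}

Let $\ell\equiv\ln[a_eH_e/(aH)]$ and $L\equiv\ln(1/\eps)$. By \eq{Dbounds}, $d\ln(\Delta/s)/dx\ge-1/\Delta+3/(2s)>0$, so $\eta/s$ increases with time. Therefore $\ell=\int(s/\eta)\,d\ln\eps\le sL/\eta$. With \eq{Dbounds} this gives
\be\label{ell}
\frac\eta s\le\frac L\ell,\qquad\qquad b\le\frac{3sL}{\ell},\qquad\qquad b\le\frac L\ell\quad\mbox{or equivalently}\quad\eps\le e^{-b\ell}.
\ee

We first check (i)--(iii). While $aH\le4k/3$ we have $\ell\ge11.7$. The elementary inequalities $\eps L\le s$, $\eps L^2\le s^2$ and $\eps L^n\le(n/e)^n$ then give
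\be
\eps_N\le\frac{s^2}{11.7},\quad\eps b^2\le\frac{s^4}{15},\quad\eps b^3\le0.023\,s^3,\quad\eps b^4\le0.021\,s^4,\quad|\Gamma_N|\le\frac{b\eps\eta}{3}\le\frac{s}{700}.
\ee
Since $\Gamma\ge1$, \eq{generic} shows that the three brackets in \eq{pder} exceed $0.9\,s\Gamma$, $s^2\Gamma$ and $3s^3\Gamma$, respectively. In addition $|\st/s-1|\le1/700$, so $\theta$ increases and $j\le1.01$. At later times $\theta\ge aH/k\ge4/3$. Hence (i)--(iii) hold, $\ell_2\ge11.7$, and $k/p_f\le e^{-\Nt}$.

Next we bound $I_+$. Using $c-x\le\Delta$ and $2x-c\le x+\Delta$ in \eq{jN}, we find
\be
B\le-\frac{3-b}{2}+\frac b2\Bigl(b-\frac32\Bigr)(x+\Delta).
\ee
For $b\le3/2$, $j$ decreases throughout inflation and $I_+=0$. For $b>3/2$, the same inequality and $\Delta\le1+x$ give $B\le\frac14(b-2)(2b+3)+b^2x$. With $\Delta/\Gamma^2\le12/b^2$ this yields
\be
(j_N)_+\le12\,(b-2)_+\,x+12\,b\,x^2 .
\ee
Let $n\equiv\ln(a_e/a)$. Since $x/(1-x)=2$ at the end of inflation, $x\le2e^{-bn}$. Since $H\ge H_e$, we have $k/(aH)\le e^{n-\Nt}$ and hence $\Lambda\le e^{n-\Nt}$. Therefore
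\be
I_+\le2e^{-\Nt}\int_0^\infty\bigl[24(b-2)_+e^{-bn}+48\,b\,e^{-2bn}\bigr]e^{2n}\,dn\le192\,e^{-\Nt}.
\ee

We now bound $E$. Since $b\Delta\le2\Gamma$, \eq{jN} gives $|B|\le\frac32\Gamma+\frac b2+2b^2$, and thus $|j_N|\le\eps\eta\,(1+\frac13b+\frac43b^2)$. Let $\omega\equiv\eta_2/s_2$. Both $\eps$ and $\eta/s$ increase with time, so
\be\label{three}
E\le1.07\Bigl(1+\frac b3+\frac{4b^2}{3}\Bigr)\omega\eps_2,\qquad\st_1\le s_1\Bigl(1+\frac{b\,\omega\eps_2}{3}\Bigr),\qquad\ln\frac{\eps_2}{\eps_1}\le1.68\,\omega .
\ee
The last bound uses $\theta_2/\theta_1=16/3$. Also, $\Delta\ge s$ implies $\Gamma/s\ge1+b/2+\eps/s$. The lower bound in \eq{master} then becomes
\be\label{qlow}
q\ge\Bigl(1+\frac b2+\frac{\eps_1}{s_1}\Bigr)\bigl(1-\chi\,\omega\eps_2-\varrho\bigr),\qquad\chi\equiv1.07+0.69\,b+1.43\,b^2,
\ee
where $\varrho=e^{-\Nt}$ for $b\le3/2$ and $\varrho=193\,e^{-\Nt}$ otherwise. By \eq{gammamin}, the bound \eqn{main2} holds whenever $q\ge1.051$. We distinguish three cases.

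First, let $\eps_2\ge1/8$. Equation \eqn{ell} gives $b\le0.178$, so $\chi\le1.24$, and it gives $\omega\le L_2/11.7$. Hence $\chi\omega\eps_2\le0.039$. By \eq{three}, $\eps_1\ge\eps_2^{1.144}\ge0.0926$. Thus $q\ge1.102\times0.96>1.051$.

Second, let $\eps_2\le1/8$ and $b\ge1/5$. Now $\omega\le1.24\,b$, and \eq{ell} gives $\chi\omega\eps_2\le1.24\,b\,\chi\,e^{-11.7b}$. This function decreases for $b\ge1/5$ and is at most $0.031$ there. Since $\varrho\le0.0012$, we get $q\ge1.1\times0.967>1.051$.

Third, let $\eps_2\le1/8$ and $b\le1/5$. Then $\omega\le1.24\,b$, $\chi\le1.27$ and $\eps_2\le\eps_1e^{2.1b}$. The first factor in \eq{qlow} is at most $1.243$. Therefore
\be\label{fine}
1-n_s\ge b+\frac{2\eps_1}{s_1}\bigl(1-2b\,e^{2.1b}\bigr)-3e^{-\Nt}.
\ee
The bracket is positive for $b\le1/5$, so \eq{main2} follows at once if $b\ge0.102$. For $b\le0.102$ the bracket is at least $e^{-3b}$, and $\ell_1=\Nt+\ln(4\Gamma_1)\le\Nt+1.5$. Equations \eqn{ybound} and \eqn{lambda} give
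\be
\frac{2\eps_1}{s_1}\ge3y_1\ge3y_1X_1^{-3/2}=3\lambda\,e^{-b\ell_1}.
\ee
Hence $1-n_s\ge b+3\lambda e^{-bM}-3e^{-\Nt}$. By \eq{gammamin}, this completes the proof of \eq{main2}.

\subsection{Optimality}

Fix $\kappa$, choose $b=\ln(3\lambda\Nt)/\Nt$, and let $\Nt\to\infty$. Equation \eqn{ell} gives $\eps\le(aH/k)^b/(3\lambda\Nt)$. Thus $\eps\to0$ uniformly on $\ell\ge\Nt/2$, and $E=O(b/\Nt)$.

Because $X_e\le3$, we have $\ln(H/H_e)\le3\ln3/(2b)$, so only $O(\Nt)$ $e$-folds remain after $\tau_1$. It follows that $\Lambda\le2k/(aH)+O(\Nt e^{-\Nt/2})$. With $|j_N|=O(b\eps)$ this gives $I_-=O(b/\Nt)$.

Both sides of \eq{master} are therefore $O(b/\Nt)$, and $q=1+b/2+\frac32y_1+O(b/\Nt)$. Since $y_1=[1+O(b)]/(3\Nt)$, we obtain
\be
n_s=1-\frac{1+\ln(3\lambda\Nt)}{\Nt}+O\Bigl(\frac{\ln\Nt}{\Nt^2}\Bigr).
\ee
The shift from $\Nt$ to $\Nt+5$ changes $\gamma$ by the same order. Hence, for every $\kappa$, the bound \eqn{main2} is attained up to $O(\ln\Nt/\Nt^2)$.

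\subsection{Comparison with observations}

Combining \eqs{Nrange} and \eqn{main2}, we find the following upper bounds on $n_s$ at the pivot scale:
\be
\begin{array}{c|c|c|c}
\mbox{history after inflation}&M&\mbox{GCG}&\mbox{GCJG, any }\kappa\\ \hline
P\le\rho/3&68&0.922&0.932\\
P\le\rho&85&0.935&0.943
\end{array}
\ee
The entries $0.932$ and $0.943$ lie about $7.8$ and $5.2$ standard deviations below the Planck 2018 value. They lie about $11$ and $8$ standard deviations below the value $0.9701\pm0.0034$ of Ref.~\cite{SPT}. These are distances from published fits and not the result of a new likelihood analysis. Since \eq{main2} holds at each $k$, it also bounds the mean slope over a range of scales. Reaching even $n_s=0.96$ would require $\Nt>127$.

The slow-roll maximum $0.887$ of Ref.~\cite{Barrow} is lower than our entries mainly because it assumes $N_*=60$. At that maximum $b\approx0.1$ and $\ln(H_*/H_e)\approx3\ln3/(2b)\approx17$, so $\Nt\approx43$. The prior $N_*<60$ therefore omits histories that \eq{Nrange} allows, and \eq{main2} covers them.

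The exclusion makes no use of $r$, so it cannot be avoided by suppressing the tensor modes. For instance, suppose the same background is realized by a non-canonical field with a constant sound speed $c_s$. The scalar equation is then \eq{ms} with $k$ replaced by $c_sk$~\cite{GM}, and \eq{main2} holds with $\Nt$ replaced by $\Nt+\ln(1/c_s)$.

\section{Conclusions}\label{conc}

We have bounded the exact linear spectra of the GCG and GCJG models in GR, for every modulus $\kappa$ and without a slow-roll expansion. The main tool was the sum rule \eqn{sumrule}, which turns convexity of $z''/z$ and monotonicity of $j$ into one-sided bounds on $n_s$. It applies to any single-field background that satisfies (i)--(iii).

For $\alpha<-1$ we proved the asymptotically optimal bound \eqn{main2}. It excludes the models by the scalar index alone, with $n_s<0.943$ for any history with $P\le\rho$ after inflation.

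For $-1<\alpha\le1$ we showed that the Universe inflates, contrary to Ref.~\cite{GCV}, but that $r<0.036$ forces $n_s\ge0.994$. This is more than six standard deviations above each of the measurements quoted in the Introduction. The statement assumes the initial conditions \eqn{init} and an exit that conserves the perturbations. It does not cover a stage of inflation so short that these conditions cannot be met.

Under these assumptions, the exclusion announced in Ref.~\cite{GCV} holds on the whole range $\alpha\le1$. It cannot be extended to all $\alpha$ using $n_s$ and $r$, because a non-attractor window near $\alpha=1.01$ reproduces both.

\end{document}
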